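\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Uniqueness at the critical density]
{Uniqueness at the Critical Density in Gaussian Mixed-Norm Fock Spaces:
Stationary Sets and the Excess of the Ginibre Ensemble}
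\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniqueness sets of critical density $\frac{\alpha}{\pi}$ for the
mixed-norm Fock spaces $\F_\alpha^{p,q}$, $0<p,q\le\infty$. The relevant
invariant is the excess, the number of points that can be deleted without
losing uniqueness. For $q<\infty$, an ergodic stationary point process is
almost surely a uniqueness set if and only if its intensity is at least
$\frac{\alpha}{\pi}$, and its excess is then at least
$\lfloor\frac2q\rfloor$, the excess of the von Neumann lattice. In particular,
no stationary process of finite intensity yields a complete and minimal system
of coherent states.

\smallskip
\noindent
For the infinite Ginibre ensemble, the excess is the integer part of
\[
\frac2q+\max_{0\le t\le2}
\left(\sqrt t-\frac{\min\{t,1\}}{p}-\frac{(t-1)_+}{q}\right)
\]
whenever this number is not an integer. Thus both exponents affect uniqueness
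at the critical density. For $p=q=2$ the excess is one, which gives the planar
counterpart of Bufetov's theorem on the sine process. We also determine the
excess of randomly perturbed lattices.

\smallskip
\noindent
The general theorem follows from a translation-covariant subharmonic envelope
and mass transport. The exact formula rests on a two-sided $\dbar$-estimate for
exponential moments and a multiscale count of the high points of the
logarithmic potential along circles.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{Classical density and the critical case}

A discrete set may determine an analytic function stably, as in sampling, or
may merely determine it. In the Bargmann--Fock space the stable theory is
complete. By the work of Lyubarskii, Seip, and Wallst\'en
\cite{Lyu92,Seip92,SW92}, sampling takes place strictly above the density
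$\frac{\alpha}{\pi}$ and interpolation strictly below it. This paper concerns
the density $\frac{\alpha}{\pi}$ itself.

\smallskip
\noindent
Let $M_p(h,r)$ be the $L^p$-mean of a function $h$ on the circle $|z|=r$, with
respect to normalized arclength. For $\alpha>0$, $0<p\le\infty$, and
$0<q<\infty$, an entire function $f$ belongs to $\F_\alpha^{p,q}$ if
\[
\int_0^\infty M_p(f,r)^q\,e^{-\frac{\alpha q}{2}r^2}\,r\,dr<\infty .
\]
It belongs to $\F_\alpha^{p,\infty}$ if $M_p(f,r)e^{-\frac\alpha2r^2}$ is
bounded, and to the little space $f_\alpha^{p,\infty}$ if this quantity tends
to zero. The classical spaces are $\F_\alpha^p=\F_\alpha^{p,p}$.

\smallskip
\noindent
Fang and Tien \cite{FT} recently asked whether the exponents $p$ and $q$ move
the critical density, and proved that they do not. Their sampling and
interpolation criteria are strict inequalities. Hence a set of density exactly
$\frac\alpha\pi$ is neither sampling nor interpolating for any of these spaces.

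\subsection{Excess and the central question}

A locally finite set $\Lambda\subset\C$ is a \emph{uniqueness set} for a space
$\F$ of entire functions if no nonzero $f\in\F$ vanishes on $\Lambda$. Its
\emph{excess} is then
\[
e(\Lambda;\F):=\sup\bigl\{\#S:\ S\subset\Lambda\text{ finite},\
\Lambda\setminus S\text{ is a uniqueness set for }\F\bigr\}.
\]
For $\F_\alpha^2$, uniqueness means that the coherent states
$e^{\alpha z\overline\lambda}$, $\lambda\in\Lambda$, are complete. Excess zero
means that they are complete and minimal.

\smallskip
\noindent
The model is the von Neumann lattice
$\Omega=\sqrt{\pi/\alpha}\,(\mathbb Z+i\mathbb Z)$. Perelomov \cite{Per71} and
Bargmann, Butera, Girardello, and Klauder \cite{BBGK71} proved that
$e(\Omega;\F_\alpha^2)=1$. The Weierstrass function $\sigma$ of $\Omega$ has
doubly periodic weighted modulus $|\sigma(z)|e^{-\frac\alpha2|z|^2}$
\cite{Zhu12}, so Liouville's theorem gives more generally
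\begin{equation}\label{eq:lattice}
e(\Omega;\F_\alpha^{p,q})=\Bigl\lfloor\frac2q\Bigr\rfloor,\qquad 0<q<\infty .
\end{equation}

\smallskip
\noindent
Density alone cannot determine the excess, since deleting a point changes one
and not the other. The natural class in which to look for a general law
consists of the configurations that are statistically invariant under
translations. It contains lattices, quasicrystals, the Poisson process, and the
Ginibre ensemble. We ask:

\medskip
\begin{center}
\emph{Is every translation-invariant configuration of density
$\frac\alpha\pi$ a uniqueness set, and how does its excess depend on $p$, on
$q$, and on the fluctuations of the configuration?}
\end{center}

\subsection{Related work and context}

Deterministic sets of critical density were studied by Lyubarskii and Seip
\cite{LS99} and by Ascensi, Lyubarskii, and Seip \cite{ALS09}, under
hypotheses on a generating function or on the distribution of the points. For
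recent work on general zero sets and uniqueness sets, see Hou and Ma
\cite{HM26} and Hou and Yang \cite{HY26}.

\smallskip
\noindent
For random sets, Chistyakov, Lyubarskii, and Pastur \cite{CLP01} showed that
the intensity decides completeness on either side of the critical value. At the
critical value, Ghosh \cite{Gho15} proved that the Ginibre ensemble is a
uniqueness set for $\F_\alpha^2$. This is a case of the Lyons--Peres
conjecture on determinantal processes, later established in general by Bufetov,
Qiu, and Shamov \cite{BQS21}. Those results do not say whether any point can be
deleted. The closest result to ours is Bufetov's theorem \cite{Buf19} that the
sine process has excess one in the Paley--Wiener space.

\smallskip
\noindent
Our exact formula is a statement about a logarithmically correlated field. The
Gaussian fluctuations of the Ginibre ensemble go back to Rider and Vir\'ag
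\cite{RV07}. For finite Ginibre matrices, Lambert \cite{Lam20} found the
leading order of the maximum, the thick points, and the free energy of the
logarithm of the characteristic polynomial. The diagonal case $p=q$ of our
growth estimate is an infinite-volume analogue of his results. The potential
theory of general stationary processes is developed by Sodin, Wennman, and
Yakir \cite{SWY23}.

\smallskip
\noindent
To our knowledge, uniqueness at the critical intensity has not been proved for
general stationary processes, and the excess of the Ginibre ensemble has not
been determined in any Fock space.

\subsection{Main results}

A \emph{point process} is a random locally finite subset of $\C$. It is
\emph{stationary} if its law is translation invariant, and \emph{ergodic} if
invariant events have probability zero or one. Its \emph{intensity} is the
expected number of points per unit area, which we always assume finite. The
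first theorem requires no separation, mixing, or further moment condition.

\begin{theorem}[Uniqueness theorem]\label{thm:stationary}
Let $\Lambda$ be an ergodic stationary point process of intensity $\rho$.
Almost surely, the following hold for all $0<p\le\infty$ and $0<q<\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Lambda$ is a uniqueness set for $\F_\alpha^{p,q}$ if and only if
$\rho\ge\frac\alpha\pi$. The same is true for $f_\alpha^{p,\infty}$.
\item If $\rho\ge\frac\alpha\pi$, then
$e(\Lambda;\F_\alpha^{p,q})\ge\lfloor\frac2q\rfloor$.
\end{enumerate}
\end{theorem}

\noindent
The new case is $\rho=\frac\alpha\pi$. A uniformly shifted copy of $\Omega$
shows that (b) is sharp, and that $f_\alpha^{p,\infty}$ cannot be replaced by
$\F_\alpha^{p,\infty}$ in (a). Taking $p=q=2$ and passing to ergodic components
gives a statement of Balian--Low type: \emph{for every stationary point
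process, the coherent states almost surely fail to be both complete and
minimal.}

\smallskip
\noindent
The second theorem computes the excess. The \emph{Ginibre ensemble} is the
determinantal process with kernel $\frac\alpha\pi e^{\alpha z\overline w}$
with respect to $e^{-\alpha|z|^2}dA(z)$. The \emph{perturbed lattice} of radius
$\varepsilon>0$ is $\{\omega+\zeta+\xi_\omega:\omega\in\Omega\}$, where $\zeta$
is uniform on a fundamental cell, each $\xi_\omega$ is uniform on the disk
$B(0,\varepsilon)$, and all these variables are independent. Both processes are
stationary and ergodic, with intensity $\frac\alpha\pi$. For $\kappa>0$, with
$\frac1\infty=0$, put
\begin{equation}\label{eq:Theta}
\Theta_\kappa(p,q):=\frac2q+\max_{0\le t\le2}
\left(\sqrt{\kappa t}-\frac{\min\{t,1\}}{p}-\frac{(t-1)_+}{q}\right).
\end{equation}

\begin{theorem}[Excess theorem]\label{thm:excess}
Let $\Lambda$ be the Ginibre ensemble and $\kappa=1$, or the perturbed lattice
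of radius $\varepsilon$ and $\kappa=\alpha\varepsilon^2$. More generally, let
$\Lambda$ have Gaussian fluctuations with constant $\kappa$ in the sense of
Definition~\ref{def:gaussian}. Almost surely, the following hold for all
$0<p,q\le\infty$ and all finite $S\subset\Lambda$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\#S>\Theta_\kappa(p,q)$, then $\Lambda\setminus S$ is the zero set of
a function in $\F_\alpha^{p,q}$.
\item If $\#S<\Theta_\kappa(p,q)$, then $\Lambda\setminus S$ is a uniqueness set
for $\F_\alpha^{p,q}$.
\end{enumerate}
In particular, $e(\Lambda;\F_\alpha^{p,q})=\lfloor\Theta_\kappa(p,q)\rfloor$
whenever $\Theta_\kappa(p,q)$ is not an integer.
\end{theorem}

\noindent
Since $\Theta_1(2,2)=\frac32$, we obtain the following.

\begin{corollary}\label{cor:ginibre}
The Ginibre ensemble almost surely has excess one in $\F_\alpha^2$. After any
one point is deleted, its coherent states are complete and minimal.
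\end{corollary}

\noindent
Three consequences of \eqref{eq:Theta} deserve mention. First, the inner
exponent matters, although it is absent from \eqref{eq:lattice}. For $q\le2$,
\[
\Theta_1(p,q)=\frac2q+\frac p4\quad(p\le2),\qquad
\Theta_1(p,q)=\frac2q+1-\frac1p\quad(p\ge2).
\]
Thus the Ginibre ensemble has excess one in $\F_\alpha^{1,3/2}$ and excess two
in $\F_\alpha^{\infty,3/2}$. Second, $\Theta_1(p,p)$ equals
$\frac2p+\frac p4$ for $p\le2\sqrt2$ and $\sqrt2$ for $p\ge2\sqrt2$. The excess
in $\F_\alpha^p$ is therefore one for $4-2\sqrt2<p\le\infty$, and two for
$p=1$. Third, $\Theta_\kappa(2,2)$ equals $1+\frac\kappa2$ for $\kappa\le2$ and
$\sqrt{2\kappa}$ for $\kappa\ge2$. Hence every positive integer is the excess
in $\F_\alpha^2$ of a bounded random perturbation of $\Omega$.

\smallskip
\noindent
When $\Theta_\kappa(p,q)$ is an integer, the theorem shows that the excess is
$\Theta_\kappa(p,q)-1$ or $\Theta_\kappa(p,q)$. We do not decide between these
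two values.

\subsection{Proof architecture}

The argument has a structural part and a quantitative part.

\smallskip
\noindent
The structural part considers all functions that vanish on $\Lambda$ and exceed
Gaussian growth by at most a polynomial factor. An intensity count for the
Riesz measure of an extremal envelope shows that these are the polynomial
multiples of one function $G$, if they exist at all. The potential
$X=\log|G|-\frac\alpha2|z|^2$ is then determined by $\Lambda$ up to a constant.
Mass transport shows that $X$ cannot be small at infinity, which proves
Theorem~\ref{thm:stationary}.

\smallskip
\noindent
The quantitative part finds the growth exponent of the mixed norms of $e^X$.
For the Ginibre ensemble, H\"ormander's estimate and the Bochner identity bound
the variance of a tilted linear statistic from above and below. This gives
Gaussian exponential moments up to bounded factors, across any number of
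scales. For the upper growth bound we count how many high points of $X$ lie on
one circle and how many circles contain such points. The lower bound is proved
only for $p=q$. Convexity then extends it to all pairs of exponents.

\subsection{Organization}

Section~\ref{sec:tools} records the standard inputs and a division lemma.
Section~\ref{sec:stationary} proves Theorem~\ref{thm:stationary}.
Section~\ref{sec:gaussian} establishes the exponential moment estimates and
constructs $G$. Section~\ref{sec:sufficiency} proves the upper growth bound and
part (a) of Theorem~\ref{thm:excess}. Section~\ref{sec:necessity} proves the
lower growth bound and part (b).

\section{Analytic tools and structural inputs}
\label{sec:tools}

The dilation $z\mapsto\sqrt\alpha\,z$ reduces all statements to $\alpha=1$. We
assume this from now on and write $\F^{p,q}=\F_1^{p,q}$. The notation
$A\lesssim B$ means $A\le CB$, and $A\asymp B$ means that
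$A\lesssim B\lesssim A$. For a finite set $S$, put
$P_S(z)=\prod_{\lambda\in S}(z-\lambda)$.

\subsection{Standard inputs}

\noindent
(F1) \emph{H\"ormander's estimate.} Let $\psi$ be smooth on $\C$ with
$\psi_{z\bar z}=\frac14\Delta\psi>0$. The solution of $\dbar u=\omega$ of
minimal norm in $L^2(e^{-\psi})$ satisfies
\[
\int|u|^2e^{-\psi}\,dA\le\int\frac{|\omega|^2}{\psi_{z\bar z}}e^{-\psi}\,dA .
\]
Its proof uses the Bochner identity: for $v\in C_c^\infty(\C)$ and
$\dbar^*v=-e^\psi\partial(e^{-\psi}v)$,
\[
\int|\dbar^*v|^2e^{-\psi}\,dA
=\int\bigl(|\dbar v|^2+\psi_{z\bar z}|v|^2\bigr)e^{-\psi}\,dA .
\]
See \cite[Section~4.2]{Hor94}.

\smallskip
\noindent
(F2) \emph{Existence of entire functions.} If $\varphi\not\equiv-\infty$ is
subharmonic on $\C$, there is a nonzero entire $f$ with
$\int|f|^2e^{-2\varphi}(1+|z|^2)^{-3}dA<\infty$. See
\cite[Theorem~4.4.4]{Hor90}.

\smallskip
\noindent
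(F3) \emph{Spatial ergodic theorem.} If $\nu$ is an ergodic stationary random
measure of intensity $c\in[0,\infty]$, then $\nu(B(0,t))/\pi t^2\to c$ almost
surely. If $c<\infty$, the measures $E\mapsto t^{-2}\nu(tE)$ almost surely
converge vaguely to $c\,dA$. See \cite[Section~12.2]{DVJ08}.

\smallskip
\noindent
(F4) \emph{The Ginibre ensemble.} Let $\Pi$ be the orthogonal projection of
$L^2(e^{-|z|^2})$ onto $\F^2$. For bounded real $f$ with compact support,
\[
\E\exp\sum_{\lambda\in\Lambda}f(\lambda)=\det\bigl(\Pi e^f|_{\F^2}\bigr),
\]
where the right side is a Fredholm determinant; see \cite{Sos00}. The process
is stationary \cite{HKPV09} and has trivial tail $\sigma$-algebra
\cite{BQS21}, so it is ergodic.

\subsection{Tempered functions and division}

For $j\in\mathbb Z$, let $\I_j(\Lambda)$ be the space of entire functions $F$
that vanish on $\Lambda$ and satisfy
$|F(z)|e^{-|z|^2/2}=O((1+|z|)^j)$. Put $\I(\Lambda)=\bigcup_j\I_j(\Lambda)$. The
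Weyl shift $F(z)\mapsto F(z-a)e^{z\bar a-|a|^2/2}$ translates the weighted
modulus by $a$. It therefore maps $\I_j(\Lambda)$ onto $\I_j(\Lambda+a)$.

\begin{lemma}\label{lem:division}
Suppose that $\I_{-1}(\Lambda)=\{0\}$. Then one of the following holds.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\I(\Lambda)=\{0\}$. In this case $\Lambda\setminus S$ is a uniqueness set
for every $\F^{p,q}$ and every finite $S$.
\item $\I(\Lambda)=G\cdot\C[z]$ for a function $G$, unique up to a scalar, whose
zeros are simple and are exactly the points of $\Lambda$. In this case every
$f\in\F^{p,q}$ that vanishes on $\Lambda\setminus S$, with $S\subset\Lambda$
finite, has the form $GQ/P_S$ for a polynomial $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\F^{p,q}$, $h=|f|e^{-|z|^2/2}$, and $s=\min\{1,p,q\}$. The submean
inequality and H\"older's inequality give, for $|z|\ge2$,
\[
h(z)^s\lesssim\int_{B(z,1)}h^s\,dA
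\lesssim\int_{|z|-1}^{|z|+1}M_p(h,r)^s\,r\,dr\lesssim|z| .
\]
So if $f$ vanishes on $\Lambda\setminus S$, then $fP_S\in\I(\Lambda)$. It remains
to describe $\I(\Lambda)$ when it is nonzero.

Fix $a\notin\Lambda$. Division by $z-a$ maps $\{F\in\I_{j+1}:F(a)=0\}$
injectively into $\I_j$. Hence $\dim\I_{j+1}\le\dim\I_j+1$. Let $j_0$ be the
least index with $\I_{j_0}\ne\{0\}$. Then $\I_{j_0}=\C G$ for some $G$. The
space $\I_{j_0+k}$ contains $G,zG,\dots,z^kG$ and has dimension at most $k+1$,
so these functions span it. If $G$ had a multiple zero or a zero outside
$\Lambda$, dividing it out would give a nonzero element of $\I_{j_0-1}$.
\end{proof}

\noindent
In case (ii), put $X=\log|G|-\frac12|z|^2$. If $Q\ne0$ and $k=\#S-\deg Q$, then
$|Q/P_S|\asymp|z|^{-k}$ near infinity. Therefore
\begin{equation}\label{eq:membership}
\frac{GQ}{P_S}\in\F^{p,q}
\quad\Longleftrightarrow\quad
\int_1^\infty M_p(e^X,r)^q\,r^{1-kq}\,dr<\infty .
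\end{equation}
For $q=\infty$, the condition on the right is that $r^{-k}M_p(e^X,r)$ be
bounded on $(1,\infty)$.

\section{Stationary configurations}
\label{sec:stationary}

In this section $\Lambda$ is an ergodic stationary point process of intensity
$\rho$. Define
\[
u_j(\Lambda,z):=\sup\Bigl\{|F(z)|e^{-|z|^2/2}:\ F|_\Lambda=0,\
|F(w)|e^{-|w|^2/2}\le(1+|w|)^j\text{ for all }w\Bigr\}.
\]
By Montel's theorem, $u_j$ is continuous in $z$, and it is jointly upper
semicontinuous when configurations carry the vague topology. Hence the events
$\{\I_j(\Lambda)=\{0\}\}$ are measurable, and they are translation invariant.
If $\I_j(\Lambda)=\C G$, then $u_j$ is a constant multiple of
$|G|e^{-|z|^2/2}$. So the differences $X(z)-X(w)$ are measurable functions of
$\Lambda$.

\subsection{The uniqueness threshold}

\begin{proposition}\label{prop:subcritical}
If $\rho<\frac1\pi$, then almost surely there is a nonzero function that
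vanishes on $\Lambda$ and belongs to every $\F^{p,q}$ and every
$f_1^{p,\infty}$.
\end{proposition}

\begin{proof}
Fix $\rho<\rho'<\frac1\pi$ and a small $\eta>0$. Let $m_\lambda$ be normalized
area measure on $B(\lambda,\eta|\lambda|)$. The density of
$\sum_\lambda m_\lambda$ at $z$ is at most
\[
\frac{(1+\eta)^2}{\pi\eta^2|z|^2}\,
\#\Bigl(\Lambda\cap B\bigl(z,\tfrac{\eta}{1-\eta}|z|\bigr)\Bigr).
\]
By (F3), this is at most $\rho'$ for all large $|z|$, if $\eta$ is small enough.
After discarding a finite set $S$, we have
$\sum_{\lambda\in\Lambda\setminus S}m_\lambda\le\rho'\,dA$ everywhere. Put
\[
\varphi(z):=\frac{\pi\rho'}2|z|^2+\sum_{\lambda\in\Lambda\setminus S}
\Bigl(\log|z-\lambda|-\int\log|z-w|\,dm_\lambda(w)\Bigr).
\]
Each summand is nonpositive and vanishes off the support of $m_\lambda$. Thus
$\varphi$ is subharmonic, $\varphi\le\frac{\pi\rho'}2|z|^2$, and $e^{-2\varphi}$
is not integrable near any point of $\Lambda\setminus S$. The function $f$ from
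(F2) vanishes on $\Lambda\setminus S$. By the submean inequality,
$|f|\lesssim e^{c|z|^2/2}$ for some $c<1$. The function $fP_S$ has the required
properties.
\end{proof}

\begin{proposition}\label{prop:envelope}
If $\rho\ge\frac1\pi$, then almost surely $\dim\I_0(\Lambda)\le1$ and
$\I_{-1}(\Lambda)=\{0\}$.
\end{proposition}

\begin{proof}
By ergodicity we may assume that $\I_0(\Lambda)\ne\{0\}$ almost surely. Then
\[
v(z):=\log u_0(\Lambda,z)+\tfrac12|z|^2
\]
is subharmonic and $v\le\frac12|z|^2$. Since
$u_0(\Lambda+a,z)=u_0(\Lambda,z-a)$, the Riesz measure
$\nu=\frac1{2\pi}\Delta v$ is an ergodic stationary random measure. Let $c$ be
its intensity. Jensen's formula gives
\[
\int_1^R\frac{\nu(B(0,t))}{t}\,dt\le\frac{R^2}2+O(1),
\]
so $c\le\frac1\pi$ by (F3).

The Schwarz lemma gives $v(z)\le\log|z-\lambda|+O(1)$ near each
$\lambda\in\Lambda$. Hence $\nu-\sum_\lambda\delta_\lambda$ is a nonnegative
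stationary random measure. Its intensity is $c-\rho\le0$, so it vanishes almost
surely.

Now let $F\in\I_0(\Lambda)$ be nonzero. The function $\log|F|-v$ has nonnegative
Laplacian and is bounded above. It is therefore constant. Any two nonzero
elements of $\I_0(\Lambda)$ thus have proportional moduli, and
$\dim\I_0(\Lambda)\le1$. Finally, a nonzero $F\in\I_{-1}(\Lambda)$ would give two
independent elements $F$ and $zF$ of $\I_0(\Lambda)$.
\end{proof}

\subsection{Mass transport and the excess}

The next argument is an instance of the mass transport principle; compare
\cite[Chapter~8]{LP16}.

\begin{proposition}\label{prop:transport}
Let $\rho\ge\frac1\pi$, and suppose that case \textnormal{(ii)} of
Lemma~\ref{lem:division} holds almost surely. Then almost surely there are
$c>0$ and arbitrarily large $R$ for which the set
\[
\bigl\{r\in(cR,R):\ M_p(e^X,r)\ge c^{1/p}e^{X(0)}\text{ for all }0<p\le\infty\bigr\}
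\]
has length at least $cR$. Moreover, $X(0)$ is finite.
\end{proposition}

\begin{proof}
Almost surely $0\notin\Lambda$, so $X(0)$ is finite. Since $G$ is unique up to a
scalar, translating $\Lambda$ translates $X$ and adds a constant. Writing $|E|$
for area, it follows that
\[
h_R(w):=\bigl|\{z\in B(w,R):X(z)\ge X(w)\}\bigr|
\]
is a stationary random field.

Let $D=B(0,R/2)$, $0<\eta<1$, and $T=\{w\in D:h_R(w)\le\eta R^2\}$. For $w\in T$,
the set $\{z\in D:X(z)\ge X(w)\}$ has area at most $\eta R^2$. These sets are
totally ordered by inclusion and they cover $T$. Hence $|T|\le\eta R^2$. Taking
expectations gives
\[
\PP\bigl(h_R(0)\le\eta R^2\bigr)\le\frac{4\eta}\pi .
\]
By Fatou's lemma, with probability at least $1-\frac{4\eta}\pi$ we have
$h_R(0)>\eta R^2$ for infinitely many $R=2^m$. Letting $\eta\to0$, we see that
almost surely this happens for some $\eta$.

Take such an $R$ and put $c=\frac{\eta}{8\pi}$. Consider the radii $r\in(cR,R)$
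for which $X\ge X(0)$ on a proportion at least $c$ of the circle $|z|=r$. If
they had total length less than $cR$, then
$h_R(0)\le4\pi cR^2<\eta R^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Proposition~\ref{prop:subcritical} covers $\rho<\frac1\pi$. Let
$\rho\ge\frac1\pi$. By Proposition~\ref{prop:envelope} and ergodicity, one of
the two cases of Lemma~\ref{lem:division} holds almost surely. In case (i) there
is nothing to prove.

In case (ii), let $\#S\le\frac2q$, and suppose that a nonzero $f\in\F^{p,q}$
vanishes on $\Lambda\setminus S$. Then $f=GQ/P_S$, and $k=\#S-\deg Q$ satisfies
$kq\le2$. By Proposition~\ref{prop:transport},
\[
\int_{cR}^RM_p(e^X,r)^q\,r^{1-kq}\,dr\gtrsim R^{2-kq}\ge1
\]
for arbitrarily large $R$. This contradicts \eqref{eq:membership}. The same
proposition shows that $M_p(e^X,r)$ does not tend to zero. Hence no nonzero
function $GQ$ belongs to $f_1^{p,\infty}$.
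\end{proof}

\section{Gaussian fluctuations and the logarithmic potential}
\label{sec:gaussian}

For a process of intensity $\frac1\pi$ and $f\in C_c^\infty(\C)$, write
\[
N(f):=\sum_{\lambda\in\Lambda}f(\lambda)-\frac1\pi\int f\,dA .
\]

\begin{definition}[Gaussian fluctuations]\label{def:gaussian}
An ergodic stationary point process of intensity $\frac1\pi$ has \emph{Gaussian
fluctuations with constant} $\kappa>0$ if, for all $A,n\ge1$, there are
$\ell,C\ge1$ with the following property. If $f\in C_c^\infty(\C)$ is real and,
for some nonempty set $Z$ of at most $n$ points,
\begin{equation}\label{eq:test}
|\nabla^jf(z)|\le A\,d(z)^{-j},\quad j=1,2,3,
\qquad d(z):=\ell+\dist(z,Z),
\end{equation}
then
\begin{equation}\label{eq:laplace}
\Bigl|\log\E e^{N(f)}-\frac{\kappa}{8\pi}\int|\nabla f|^2\,dA\Bigr|\le C .
\end{equation}
For general $\alpha$, the definition is applied to $\sqrt\alpha\,\Lambda$.
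\end{definition}

\noindent
Note that $\int d^{-3}dA\lesssim n$, whereas $\int|\nabla f|^2dA$ may be
arbitrarily large. In the next two proofs, constants may depend on $A$ and $n$.

\subsection{The Ginibre ensemble and perturbed lattices}

The use of H\"ormander's estimate to bound variances of determinantal processes
is familiar from the work of Berman \cite{Berman}. We pair it with a matching
lower bound.

\begin{proposition}\label{prop:ginibre}
The Ginibre ensemble has Gaussian fluctuations with constant $\kappa=1$.
\end{proposition}

\begin{proof}
Take $\ell=A$, so that $|\Delta f|\le2$. For $0\le t\le1$, put
$\psi=|z|^2-tf$. Then $\psi_{z\bar z}\ge\frac12$ and
$\psi_{z\bar z}=1+O(d^{-2})$. Let $\|\cdot\|_t$ be the norm of
$L^2(e^{-\psi})$, and let $\Pi_t$ be the orthogonal projection onto its entire
functions. Choose an orthonormal basis $(g_j)$ of the range of $\Pi_t$, and set
$\beta_t=\sum_j|g_j|^2e^{-\psi}$.

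\smallskip
\noindent
\emph{Step 1: a variance formula.} Put $T_t=\Pi e^{tf}|_{\F^2}$. Then
$\langle g,h\rangle_t=\langle T_tg,h\rangle_0$ for $g,h\in\F^2$. Consequently
$T_t^{-1}T_t'=\Pi_tf$ and $T_t^{-1}T_t''=\Pi_tf^2$ on $\F^2$. By (F4),
\[
V(t):=\frac{d^2}{dt^2}\log\E e^{tN(f)}
=\tr(\Pi_tf^2)-\tr\bigl((\Pi_tf)^2\bigr)
=\sum_j\|(I-\Pi_t)(fg_j)\|_t^2 .
\]
Since $\E N(f)=0$, we have $\log\E e^{N(f)}=\int_0^1(1-t)V(t)\,dt$. It suffices
to prove that
\begin{equation}\label{eq:variance}
V(t)=\frac1{4\pi}\int|\nabla f|^2\,dA+O(1).
\end{equation}

\smallskip
\noindent
\emph{Step 2: two-sided bounds.} The function $u=(I-\Pi_t)(fg_j)$ is the minimal
solution of $\dbar u=\omega$, where $\omega=g_j\dbar f$. Hence (F1) bounds
$\|u\|_t^2$ from above. For a lower bound, observe that
$\|\omega\|_t^2=\langle u,\dbar^*\omega\rangle_t$, so that
\[
\|u\|_t^2\ge2\|\omega\|_t^2-\|\dbar^*\omega\|_t^2 .
\]
Apply the Bochner identity to $\omega$, using $\dbar\omega=g_j\dbar^2f$. Summing
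over $j$, we obtain
\begin{equation}\label{eq:two-sided}
\int\Bigl((2-\psi_{z\bar z})|\dbar f|^2-|\dbar^2f|^2\Bigr)\beta_t\,dA
\le V(t)\le\int\frac{|\dbar f|^2}{\psi_{z\bar z}}\,\beta_t\,dA .
\end{equation}

\smallskip
\noindent
\emph{Step 3: the density $\beta_t$.} We show that
$\beta_t(z)=\frac1\pi+O(d(z)^{-1})$. Recall that $\beta_t(z)$ is the supremum of
$|g(z)|^2e^{-\psi(z)}$ over entire $g$ with $\|g\|_t\le1$. Fix $z$, and put
$d=d(z)$ and $r=\frac12\sqrt d$. By Taylor's formula there is a holomorphic
polynomial $H$ of degree at most one such that
\[
\psi(w)=2\operatorname{Re}H(w)+|w-z|^2+O(d^{-1}),\qquad w\in B(z,r).
\]
The submean inequality for $|ge^{-H}|^2$ on circles about $z$ gives
\[
\pi(1-e^{-r^2})\,|g(z)|^2e^{-\psi(z)}\le\bigl(1+O(d^{-1})\bigr)\|g\|_t^2 .
\]
This proves the upper bound.

For the lower bound, take a cutoff $0\le\chi\le1$ supported in $B(z,r)$, equal
to one on $B(z,r/2)$, and with $|\nabla\chi|\lesssim1/r$. By (F1), there is $y$
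with $\dbar y=e^H\dbar\chi$ and $\|y\|_t^2\lesssim e^{-r^2/4}$. Since $y$ is
holomorphic on $B(z,\frac14)$, also
$|y(z)|^2e^{-\psi(z)}\lesssim e^{-r^2/4}$. The entire function $g=\chi e^H-y$
therefore satisfies
\[
|g(z)|^2e^{-\psi(z)}\ge1-O(d^{-1}),\qquad\|g\|_t^2\le\pi+O(d^{-1}),
\]
as required.

\smallskip
\noindent
By Step 3 and \eqref{eq:test}, both sides of \eqref{eq:two-sided} equal
$\frac1\pi\int|\dbar f|^2dA+O(\int d^{-3}dA)$. Since
$|\dbar f|^2=\frac14|\nabla f|^2$, this is \eqref{eq:variance}.
\end{proof}

\begin{proposition}\label{prop:perturbed}
The perturbed lattice of radius $\varepsilon$ has Gaussian fluctuations with
constant $\kappa=\varepsilon^2$.
\end{proposition}

\begin{proof}
Take $\ell=1$ and condition on the shift $\zeta$. Constants may now also depend
on $\varepsilon$. Each coordinate of $\xi_\omega$ has variance
$\varepsilon^2/4$. For $y=\omega+\zeta$, Taylor's formula gives
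\[
\log\E e^{f(y+\xi_\omega)}
=f(y)+\frac{\varepsilon^2}8\bigl(\Delta f(y)+|\nabla f(y)|^2\bigr)+O(d(y)^{-3}).
\]
Consider the lattice cell of area $\pi$ centered at $y$. The mean of $f$ over it
is $f(y)+c\,\Delta f(y)+O(d(y)^{-3})$, with an absolute constant $c$. The means
of $\Delta f$ and $|\nabla f|^2$ differ from their values at $y$ by
$O(d(y)^{-3})$. Now sum over $y$, using $\sum_yd(y)^{-3}=O(1)$ and
$\int\Delta f\,dA=0$. We get
\[
\log\E\bigl(e^{N(f)}\mid\zeta\bigr)
=\frac{\varepsilon^2}{8\pi}\int|\nabla f|^2\,dA+O(1)
\]
uniformly in $\zeta$.
\end{proof}

\subsection{The logarithmic potential}
\label{subsec:potential}

From now on, $\Lambda$ has Gaussian fluctuations with constant $\kappa$. Fix a
smooth radial probability density supported in the unit disk. Let $\mu_{z,s}$ be
the corresponding probability measure, rescaled to $B(z,s)$. For a locally
integrable function $h$, write $h_s(z)=\int h\,d\mu_{z,s}$.

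\begin{proposition}\label{prop:potential}
Almost surely there is an entire function $G$ with simple zeros exactly at
$\Lambda$ such that
\[
X:=\log|G|-\tfrac12|z|^2,\qquad Y:=\kappa^{-1/2}X
\]
have the following property. For all $A,n\ge1$ there is $\ell$ such that
\begin{equation}\label{eq:moments}
\log\E\exp\sum_{i=1}^na_iY_{s_i}(z_i)
=-\frac14\sum_{i,j=1}^na_ia_j\log\max\{s_i,s_j,|z_i-z_j|\}+O_{A,n}(1)
\end{equation}
whenever $z_i\in\C$, $s_i\ge\ell$, $a_i\in[-A,A]$, and $\sum_ia_i=0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a smooth radial cutoff that equals one on $B(0,1)$ and vanishes
off $B(0,2)$. Put $\chi_T(w)=\chi(w/T)$ for $T=2^m$.

For $j=1,2$ and large $T$, the real and imaginary parts of
$T^j(\chi_{2T}-\chi_T)w^{-j}$ have integral zero and bounded Dirichlet
integral. They satisfy \eqref{eq:test} with $Z=\{0\}$ and a fixed $A$. By
\eqref{eq:laplace},
\[
\E\Bigl|\sum_{\lambda\in\Lambda}(\chi_{2T}-\chi_T)(\lambda)\lambda^{-j}\Bigr|
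\lesssim T^{-j}.
\]
Hence the limits $c_j=\lim_T\sum_\lambda\chi_T(\lambda)\lambda^{-j}$ exist almost
surely. Also $\sum_\lambda|\lambda|^{-3}<\infty$ almost surely. Define
\[
G(z):=e^{-c_1z-c_2z^2/2}\prod_{\lambda\in\Lambda}
\Bigl(1-\frac z\lambda\Bigr)e^{z/\lambda+z^2/(2\lambda^2)} .
\]
Then $\log|G(z)|-\sum_\lambda\chi_T(\lambda)\log|1-z/\lambda|\to0$ locally
uniformly. Integration in polar coordinates gives
\[
\frac1\pi\int\chi_T(w)\log\Bigl|1-\frac zw\Bigr|\,dA(w)=\frac12|z|^2,
\qquad|z|\le T .
\]

Put $\mu=\kappa^{-1/2}\sum_ia_i\mu_{z_i,s_i}$ and
$U(w)=\int\log|z-w|\,d\mu(z)$. Since $\mu$ has total mass zero, the last two
facts show that
\[
\sum_ia_iY_{s_i}(z_i)=\int X\,d\mu=\lim_{T\to\infty}N(\chi_TU)
\qquad\text{almost surely}.
\]
The derivatives of $U$ of order $j\ge1$ are
$O(\sum_i(s_i+|w-z_i|)^{-j})$. At infinity, the derivatives of order $j\ge0$ are
$O_\mu(|w|^{-1-j})$. So for large $T$ both $\chi_TU$ and $2\chi_TU$ satisfy
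\eqref{eq:test}, with $Z=\{z_1,\dots,z_n\}$ and a constant depending only on
$A$, $n$, and $\kappa$, provided that the $s_i$ exceed the corresponding $\ell$.
The estimate \eqref{eq:laplace} for $2\chi_TU$ gives uniform integrability. We
may thus pass to the limit in the estimate for $\chi_TU$:
\[
\log\E e^{\int X\,d\mu}=\frac\kappa{8\pi}\int|\nabla U|^2\,dA+O(1)
=-\frac\kappa4\iint\log|z-w|\,d\mu(z)\,d\mu(w)+O(1).
\]
Finally,
$\iint\log|z-w|\,d\mu_{z_i,s_i}\,d\mu_{z_j,s_j}
=\log\max\{s_i,s_j,|z_i-z_j|\}+O(1)$.
\end{proof}

\noindent
We record two consequences. Let $z_R$ be deterministic points with
$|z_R|\le R$, and let $0<\eta<1$. By \eqref{eq:moments},
$\E\exp(\pm\eta(Y_R(z_R)-Y_\ell(0)))\lesssim R^{\eta^2/4}$. Markov's inequality
and the Borel--Cantelli lemma give
\begin{equation}\label{eq:top}
Y_R(z_R)=o(\log R)\quad\text{almost surely, as }R=2^m\to\infty .
\end{equation}
Next, for each $z$ the function $w\mapsto Y(w)+|w-z|^2/(2\sqrt\kappa)$ is
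subharmonic. Hence, for fixed $\ell,t>0$,
\begin{equation}\label{eq:submean}
Y(z)\le Y_\ell(z)+O(1),\qquad e^{tY(z)}\lesssim\int_{B(z,1)}e^{tY}\,dA .
\end{equation}

\subsection{The growth exponent}

For $R>1$, let $\|h\|_{p,q;R}$ be the $L^q((1,R),dr)$-norm of the function
$r\mapsto\|h\|_{L^p(\{|z|=r\},|dz|)}$. Here arclength is not normalized. Define
\[
\Phi(p,q):=\limsup_{R\to\infty}\frac{\log\|e^Y\|_{p,q;R}}{\log R}.
\]
By H\"older's inequality, $\Phi$ is a convex function of
$(\frac1p,\frac1q)\in[0,\infty)^2$. It is nonnegative, because the norms
increase with $R$. We shall prove that $\Phi$ almost surely equals
\[
\Psi(p,q):=\max_{0\le\gamma\le\sqrt2}A_\gamma(p,q),\qquad
A_\gamma(p,q):=\gamma+\frac{(1-\gamma^2)_+}p+\frac{\min\{1,2-\gamma^2\}}q .
\]
Two identities link these quantities to Theorem~\ref{thm:excess}. The first is
$\|e^X\|_{p,q;R}=\|e^Y\|_{\sqrt\kappa p,\sqrt\kappa q;R}^{\sqrt\kappa}$. The
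second, obtained by putting $t=\gamma^2$, is
\begin{equation}\label{eq:scaling}
\sqrt\kappa\,\Psi(\sqrt\kappa\,p,\sqrt\kappa\,q)=\Theta_\kappa(p,q)+\frac1p-\frac1q .
\end{equation}

\section{Sufficiency}
\label{sec:sufficiency}

We now bound $\Phi$ from above, and deduce that deleting more than
$\Theta_\kappa(p,q)$ points leaves a zero set. Dividing the scales into finitely
many generations is a standard device for logarithmically correlated fields;
see \cite{Dav06}. The mixed norm also requires a count on every circle.

\subsection{Dyadic profiles}

Fix an integer $K\ge2$. Let $b=2^m$ with $m$ large, and put
\[
L=\log b,\qquad R=b^{K+1},\qquad r_k=b^{K+1-k}\quad(0\le k\le K).
\]
In this section, implicit constants may depend on $K$ but not on $m$. Let
$\mathcal D_k$ be the family of the $4b^{2k}$ dyadic squares of side $r_k$ in
$[-R,R)^2$. The squares of $\mathcal D_K$ are called \emph{leaves}. For
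$Q\in\mathcal D_k$ with center $c_Q$, put $Y(Q)=Y_{r_k}(c_Q)$. For $j\le k$, let
$Q^j\in\mathcal D_j$ be the ancestor of $Q$, and define the \emph{increments}
\[
\xi_j(Q):=Y(Q^j)-Y(Q^{j-1}),\qquad1\le j\le k .
\]

\begin{lemma}\label{lem:tails}
Let $Q_1,\dots,Q_n$ be leaves, and let $k_1,\dots,k_n\in\{0,\dots,K\}$. Suppose
that $|c_{Q_i}-c_{Q_h}|\ge10r_{k_i}$ whenever $h<i$ and $k_i<K$. Then, for fixed
$x_1,\dots,x_K\ge0$ and large $m$,
\[
\PP\bigl(\xi_j(Q_i)\ge x_jL\text{ for all }i\text{ and all }j>k_i
\text{ with }x_j>0\bigr)
\lesssim_{n,x}\prod_{i=1}^nb^{-\sum_{j>k_i}x_j^2}.
\]
\end{lemma}

\begin{proof}
For two squares, let $\Gamma(Q,Q')$ be the logarithm of the largest of their
side lengths and the distance between their centers. By \eqref{eq:moments},
exponential moments may be computed, up to bounded factors, as for Gaussian
variables $Y(Q)$ with covariance $-\frac12\Gamma$. In this computation each
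increment has variance $\frac12L$.

The covariance of $\xi_j(Q)$ with $Y(Q')$ is
$\frac12(\Gamma(Q^{j-1},Q')-\Gamma(Q^j,Q'))$. This is $O(1)$ in two cases: when
$Q'$ has side at least $r_{j-1}$, and when
$|c_{Q'}-c_{Q^{j-1}}|\ge2r_{j-1}$. The first case shows that distinct increments
of one leaf have bounded covariance. If $h<i$ and $j>k_i$, then for $Q=Q_i$
every ancestor $Q'$ of $Q_h$ falls under one of the two cases. Hence all the
increments in the statement have pairwise bounded covariances, and
\[
\E\exp\sum_i\sum_{j>k_i}2x_j\xi_j(Q_i)\lesssim\prod_ib^{\sum_{j>k_i}x_j^2}.
\]
Markov's inequality completes the proof.
\end{proof}

\noindent
The \emph{profile} of $Q\in\mathcal D_k$ is the vector $(x_1,\dots,x_k)$ in which
$x_j$ is the largest multiple of $\frac1K$ not exceeding $\xi_j(Q)_+/L$. Thus
$\xi_j(Q)\le(x_j+\frac1K)L$, and $\xi_j(Q)\ge x_jL$ if $x_j>0$.

\smallskip
\noindent
By Lemma~\ref{lem:tails} with $n=1$, a given increment exceeds
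$\sqrt{2K+1}\,L$ with probability $O(b^{-2K-1})$. There are $O(b^{2K})$
increments. So, almost surely, for large $m$ all profiles of leaves lie in a
finite set $\mathcal X$ that depends only on $K$. For $x\in\mathcal X$, put
\[
\sigma_0=0,\qquad\sigma_k=\sum_{j=1}^k(1-x_j^2),\qquad
\sigma_*=\min_{0\le k\le K}\sigma_k .
\]

\subsection{Counting high points}

\begin{lemma}\label{lem:counting}
Almost surely, the following hold for all large $m$ and all $x\in\mathcal X$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $0\le k\le K$, at most $b^{k+\sigma_k+1}$ squares of $\mathcal D_k$ have
profile $(x_1,\dots,x_k)$.
\item Every circle $|z|=r<R$ meets at most $b^{\sigma_K-\sigma_*+2}$ leaves with
profile $x$.
\item Every leaf $Q$ satisfies $\sup_QY\le Y(Q)+6\sqrt K\,L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that each assertion fails with probability $O(b^{-1})$. This is summable
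in $m$, so the Borel--Cantelli lemma applies.

(a) By Lemma~\ref{lem:tails} with $n=1$, the expected number of such squares is
$O(b^{2k-\sum_{j\le k}x_j^2})=O(b^{k+\sigma_k})$. Apply Markov's inequality.

(b) Divide $B(0,R)$ into $b^K$ concentric rings of width $b$. Fix one of them,
and let $\mathcal N$ be the number of leaves with profile $x$ that meet it. To
estimate $\E\mathcal N^n$, consider an ordered tuple $Q_1,\dots,Q_n$ of leaves
meeting the ring, with repetitions allowed. Let $k_i$ be the least
$k\in\{0,\dots,K\}$ such that $|c_{Q_i}-c_{Q_h}|\ge10r_k$ for all $h<i$. Put
$k_i=K$ if there is no such $k$.

Given $Q_1,\dots,Q_{i-1}$, there are $O_n(b^{K-k+1})$ choices of $Q_i$ with
$k_i=k$. For $k=0$, this holds because the ring meets $O(b^K)$ leaves. For
$k\ge1$, the center of $Q_i$ lies within $10r_{k-1}$ of an earlier center, and a
disk of that radius contains $O(r_{k-1}/b)$ centers of leaves that meet the
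ring. Lemma~\ref{lem:tails} now gives
\[
\E\mathcal N^n\lesssim_n\Bigl(\sum_{k=0}^Kb^{K-k+1-\sum_{j>k}x_j^2}\Bigr)^n
\lesssim_nb^{n(\sigma_K-\sigma_*+1)} .
\]
Hence $\PP(\mathcal N>b^{\sigma_K-\sigma_*+2})\lesssim_nb^{-n}$. Take $n=K+1$ and
sum over the rings.

(c) Put $t=\sqrt K$, and let $\ell$ be large enough for \eqref{eq:moments} with
coefficients $\pm t$. For $z$ within distance one of $Q$, we have
$\E e^{t(Y_\ell(z)-Y(Q))}\lesssim b^{K/4}$. By \eqref{eq:submean},
\[
\E\sup_Qe^{t(Y-Y(Q))}\lesssim b^{2+K/4}.
\]
The inequality in (c) thus fails for a given leaf with probability
$O(b^{2+K/4-6K})$. Sum over the $4b^{2K}$ leaves.
\end{proof}

\subsection{The upper growth bound}

\begin{theorem}\label{thm:upper}
Almost surely, $\Phi(p,q)\le\Psi(p,q)$ for all $0<p,q\le\infty$.
\end{theorem}

\begin{proof}
We work on the event where Lemma~\ref{lem:counting} holds for every $K$ and
\eqref{eq:top} holds at the centers of the four squares of $\mathcal D_0$. This
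event does not depend on $p$ and $q$. Fix $K$, and let $m$ be large.

Let $x$ be a profile that occurs, and let $E_x$ be the union of the leaves with
this profile. By \eqref{eq:top} and Lemma~\ref{lem:counting}(c),
\[
Y\le\Bigl(\sum_{j=1}^Kx_j+6\sqrt K+2\Bigr)L\qquad\text{on }E_x .
\]
Choose $k$ with $\sigma_k=\sigma_*$. By Lemma~\ref{lem:counting}(b), each circle
$|z|=r<R$ meets $E_x$ in a set of length $O(b^{\sigma_K-\sigma_k+3})$. By
Lemma~\ref{lem:counting}(a), the radii of the circles that meet $E_x$ form a set
of length $O(r_kb^{k+\sigma_k+1})=O(b^{K+\sigma_k+2})$. Therefore
\begin{equation}\label{eq:profile-norm}
\|e^Y\mathbf 1_{E_x}\|_{p,q;R}\lesssim b^{J+6\sqrt K+2+\frac3p+\frac2q},\qquad
J:=\sum_{j=1}^Kx_j+\frac{\sigma_K-\sigma_k}p+\frac{K+\sigma_k}q .
\end{equation}

Let $\gamma_1$ and $\gamma_2$ be the quadratic means of $x_1,\dots,x_k$ and of
$x_{k+1},\dots,x_K$. Take the mean of an empty list to be $1$. Then
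\[
\sigma_k=k(1-\gamma_1^2),\qquad\sigma_K-\sigma_k=(K-k)(1-\gamma_2^2).
\]
Since $\sigma_k$ is minimal, $\gamma_1\ge1\ge\gamma_2$. Since the profile
occurs, Lemma~\ref{lem:counting}(a) gives $k+\sigma_k+1\ge0$, that is,
$k\gamma_1^2\le2k+1$. By the Cauchy--Schwarz inequality,
\[
J\le k\Bigl(\gamma_1+\frac{2-\gamma_1^2}q\Bigr)
+(K-k)\Bigl(\gamma_2+\frac{1-\gamma_2^2}p+\frac1q\Bigr).
\]
The second bracket is $A_{\gamma_2}(p,q)$. If $\gamma_1\le\sqrt2$, the first is
$A_{\gamma_1}(p,q)$. If $\gamma_1>\sqrt2$, the first term is at most
$k\gamma_1\le k\sqrt2+1$, and $\sqrt2=A_{\sqrt2}(p,q)$. In both cases
$J\le K\Psi(p,q)+1$.

Now sum \eqref{eq:profile-norm} over the finitely many profiles. The norm
$\|e^Y\|_{p,q;R}$ increases with $R$, and consecutive values of $R=b^{K+1}$ have
a fixed ratio. Hence
\[
\Phi(p,q)\le\frac{K\Psi(p,q)+6\sqrt K+3+\frac3p+\frac2q}{K+1}.
\]
Let $K\to\infty$.
\end{proof}

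\begin{proof}[Proof of Theorem~\ref{thm:excess}\textnormal{(a)}]
Let $k=\#S>\Theta_\kappa(p,q)$. Theorem~\ref{thm:upper} and \eqref{eq:scaling}
give
\[
\Bigl(\int_R^{2R}M_p(e^X,r)^q\,r^{1-kq}\,dr\Bigr)^{1/q}
\lesssim R^{\frac1q-\frac1p-k}\|e^X\|_{p,q;2R}
\le R^{\Theta_\kappa(p,q)-k+o(1)},
\]
with the usual modification for $q=\infty$. Summing over dyadic $R$ shows that
$G/P_S\in\F^{p,q}$. Its zero set is $\Lambda\setminus S$.
\end{proof}

\noindent
Theorem~\ref{thm:upper} with $p=q=\infty$ shows that $G\in\I(\Lambda)$. By
Proposition~\ref{prop:envelope}, case (ii) of Lemma~\ref{lem:division} holds.
The generator in that lemma has the same zeros as $G$, so it is a scalar
multiple of $G$. Thus
\begin{equation}\label{eq:generator}
\I(\Lambda)=G\cdot\C[z]\qquad\text{almost surely}.
\end{equation}
In particular, translating $\Lambda$ translates $Y$ and adds a constant.

\section{Necessity}
\label{sec:necessity}

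It remains to bound $\Phi$ from below. We begin on the diagonal, with a
truncated second moment argument modeled on Berestycki's construction of
Gaussian multiplicative chaos \cite{Ber17}.

\subsection{The diagonal lower bound}

\begin{proposition}\label{prop:diagonal}
If $0<p<2\sqrt2$, then $\Phi(p,p)\ge\frac2p+\frac p4$ almost surely.
\end{proposition}

\begin{proof}
Choose $\eta>0$ with $\frac{p^2}4+p\eta<2$. Fix a power of two $\ell$ that is
large enough for the applications of \eqref{eq:moments} below. Let $R=2^J\ell$
with $J$ a large integer. For $|z|<R$ and $0\le j\le J$, put
\[
W_j(z):=Y_{2^{-j}R}(z)-Y_R(0).
\]
By \eqref{eq:moments}, exponential moments of these variables may be computed,
up to bounded factors, as for Gaussian variables in which $W_j(z)$ and $W_i(w)$
have covariance
\[
\frac12\log\frac{R}{\max\{2^{-j}R,\,2^{-i}R,\,|z-w|\}} .
\]
For a constant $h>0$, let $E_z$ be the event that
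$W_j(z)\le(\frac p2+\eta)j\log2+h$ for all $0\le j\le J$. Set
\[
\mathcal Z:=\int_{B(0,R)}e^{pW_J(z)}\mathbf 1_{E_z}\,dA(z).
\]

\smallskip
\noindent
\emph{First moment.} We have $\E e^{pW_J(z)}\asymp2^{p^2J/4}$. The contribution
of the event that the $j$-th constraint fails is at most
\[
e^{-2\eta h}\,2^{-2\eta(\frac p2+\eta)j}\,\E e^{pW_J(z)+2\eta W_j(z)}
\lesssim e^{-2\eta h}\,2^{-\eta^2j}\,2^{p^2J/4}.
\]
The implicit constants do not depend on $h$. We sum over $j$ and fix $h$ large.
This gives $\E\mathcal Z\gtrsim R^{2+p^2/4}$.

\smallskip
\noindent
\emph{Second moment.} For $z,w\in B(0,R)$, let $j\le J$ be the largest index
with $|z-w|\le2^{1-j}R$. Using only the $j$-th constraint in $E_z$, we get
\begin{align*}
\E\bigl[e^{pW_J(z)+pW_J(w)}\mathbf 1_{E_z}\bigr]
&\lesssim2^{p(\frac p2+\eta)j}\,\E e^{pW_J(z)+pW_J(w)-pW_j(z)}\\
&\lesssim2^{p(\frac p2+\eta)j}\,2^{p^2(2J-j)/4}
=2^{p^2J/2}\,2^{(\frac{p^2}4+p\eta)j}.
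\end{align*}
The pairs $(z,w)$ with a given $j$ have measure $O(4^{-j}R^4)$. By the choice of
$\eta$, the sum over $j$ converges, and $\E\mathcal Z^2\lesssim R^{4+p^2/2}$.

\smallskip
\noindent
\emph{Conclusion.} By the Paley--Zygmund inequality, there is $c>0$ such that
$\PP(\mathcal Z\ge cR^{2+p^2/4})\ge c$ for all large $J$. With probability at
least $c$, this happens for infinitely many $J$. Jensen's inequality gives
\[
\int_{B(0,R+\ell)}e^{pY}\,dA\ge\int_{B(0,R)}e^{pY_\ell}\,dA\ge e^{pY_R(0)}\mathcal Z .
\]
Together with \eqref{eq:top}, this shows that $\Phi(p,p)\ge\frac2p+\frac p4$
with positive probability. By \eqref{eq:generator}, the value of $\Phi(p,p)$ is
unchanged when $\Lambda$ is translated. Ergodicity completes the proof.
\end{proof}

\subsection{Extension to all exponents}

\begin{theorem}\label{thm:growth}
Almost surely, $\Phi(p,q)=\Psi(p,q)$ for all $0<p,q\le\infty$.
\end{theorem}

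\begin{proof}
Regard $\Phi$, $\Psi$, and $A_\gamma$ as functions of
$(\frac1p,\frac1q)\in[0,\infty)^2$. Each $A_\gamma$ is affine. By
Theorem~\ref{thm:upper}, $\Phi$ is a finite convex function with $\Phi\le\Psi$.

Fix a rational $\gamma\in(0,\sqrt2)$, and consider the interior point
$p=q=2\gamma$. At this point
\[
A_{\gamma'}=\gamma'+\frac{2-\gamma'^2}{2\gamma},\qquad0\le\gamma'\le\sqrt2 .
\]
The unique maximizer is $\gamma'=\gamma$, and the maximum is
$\frac\gamma2+\frac1\gamma=\frac p4+\frac2p$. The maximum of a compact family of
affine functions is differentiable wherever the maximizer is unique. So $\Psi$
is differentiable at this point, with tangent plane $A_\gamma$. By
Proposition~\ref{prop:diagonal}, $\Phi=\Psi$ there almost surely.

Take a supporting affine function of $\Phi$ at this point. It lies below $\Psi$
and agrees with $\Psi$ at the point, so it must be $A_\gamma$. Thus
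$\Phi\ge A_\gamma$ on the whole quadrant. The supremum over rational $\gamma$
gives $\Phi\ge\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}\textnormal{(b)}]
Suppose that a nonzero $f\in\F^{p,q}$ vanishes on $\Lambda\setminus S$. By
\eqref{eq:generator} and Lemma~\ref{lem:division}, $f=GQ/P_S$. Hence
\eqref{eq:membership} holds with some $k\le\#S$, and therefore with $k=\#S$.
Applying it on each dyadic annulus and summing, we find
\[
\|e^X\|_{p,q;R}\le R^{\max\{\#S+\frac1p-\frac1q,\,0\}+o(1)} .
\]
By Theorem~\ref{thm:growth} and \eqref{eq:scaling}, the growth exponent of the
left side is $\Theta_\kappa(p,q)+\frac1p-\frac1q$. This number is at least
$\sqrt{2\kappa}$, and in particular it is positive. Consequently
$\#S\ge\Theta_\kappa(p,q)$.
\end{proof}

\noindent
Propositions~\ref{prop:ginibre} and~\ref{prop:perturbed} show that the two
examples in Theorem~\ref{thm:excess} have Gaussian fluctuations with the stated
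constants. This completes the proof of that theorem and of
Corollary~\ref{cor:ginibre}.

\end{document}
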